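\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\Gal}{Gal}

\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Z}{\mathcal{Z}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\be}{\mathbf{1}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\BR}{{\mathbb R}}
\newcommand{\BQ}{{\mathbb Q}}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\ot}{\otimes}

\begin{document}
\title{Remarks on dimension fields of fusion categories}
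\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that not every real abelian number field is generated by the
Frobenius-Perron dimension of a fusion category. Moreover, infinitely many
cyclic cubic fields contain no irrational Frobenius-Perron dimension of an object
and no irrational index of a finite depth subfactor.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
This note is about the number fields generated by dimensions in fusion categories
over $\BC$; see \cite{ENO, EGNO} for the basic notions. Each object $X$ of a fusion
category $\C$ has a {\em Frobenius-Perron dimension} $\FPdim(X)$, and $\FPdim(\C)$
is the sum of $\FPdim(X)^2$ over the simple objects. The index of any finite depth
subfactor is a number of the form $\FPdim(X)$. By a theorem of Etingof, Nikshych and
Ostrik \cite[Corollary 8.54]{ENO} all these numbers are cyclotomic integers. Thus
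$\BQ(\FPdim(\C))$ and $\BQ(\FPdim(X))$ are {\em real abelian fields}, that is, finite
abelian extensions of $\BQ$ contained in $\BR$. We consider the inverse problem:
{\em does every real abelian field arise in this way?}

A systematic study of these fields was begun by Gannon and Schopieray \cite{GS}. They
computed the fields coming from quantum groups at roots of unity, and pointed out that
these form a negligible part of all real abelian fields. Recently Radchenko and Wheeler
\cite{RW} constructed near-group categories which realize all real quadratic fields.
In the negative direction, $\FPdim(\C)$ is known to be a {\em $d$-number}, which means
that the ratios of its Galois conjugates are units \cite{O1}, and there are gaps among
the small values of $\FPdim(X)$, see \cite{CMS}. These results exclude particular
numbers but not fields, since any real abelian field other than $\BQ$ is generated by
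arbitrarily large totally positive units which exceed their other conjugates. As far as
we know, no real abelian field has been excluded before.

Let us say that a real abelian field $K$ is {\em separated} if for every
$\sigma\in \Gal(K/\BQ)$, $\sigma\ne 1$, there is a $d$-number $x\in K$ such that
\begin{equation}\label{sep}
x\,\sigma(x)<0.
\end{equation}
Our starting point is the following restriction.

\begin{theorem}[see Corollary \ref{list}]\label{first}
For any fusion category $\C$ the field $\BQ(\FPdim(\C))$ is separated. The same is true
for the field generated by the index of a finite depth subfactor.
\end{theorem}

No assumption is made here on the rank of $\C$, on its unitarity, or on the existence of
a pivotal structure. For fields of odd degree \eqref{sep} is a condition on the signs of
units. Combining it with a theorem of Breen, Varma, Voight and Elkies \cite{BVV} we get a
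negative solution of the inverse problem.

\begin{theorem}[see Theorem \ref{cubic}]\label{main}
There are infinitely many cyclic cubic fields $K$ with the following property: if $X$ is
an object of a fusion category and $\FPdim(X)\in K$, then $\FPdim(X)\in \BZ$.
In particular no irrational element of $K$ is the index of a finite depth subfactor.
\end{theorem}

One such field is defined by the polynomial $t^3-149t^2+4018t-1$, see Example \ref{ex3}.
In even degree we construct the excluded fields directly. For $2$-groups this determines
exactly which Galois groups admit an obstruction.

\begin{theorem}[see Theorem \ref{even} and Corollary \ref{dich}]\label{main2}
Let $G$ be a finite abelian group with an element of order $4$. Then infinitely many real
abelian fields with Galois group $G$ are not of the form $\BQ(\FPdim(\C))$.
For an abelian $2$-group $G$, all real abelian fields with Galois group $G$ are of this
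form if and only if $G$ has exponent at most $2$.
\end{theorem}

For instance the cyclic quartic field $\BQ\bigl(\sqrt{127(34+5\sqrt{34})}\bigr)$ is
excluded, see Example \ref{ex4}. We will also see that the global dimension behaves in the
opposite way: every real abelian field is generated by the global dimension of a modular
category, see Theorem \ref{global}.

\subsection{Open questions}
We do not obtain a complete list of the fields which occur, and we have no reason to think
that every separated field does.

\begin{question}
Are there infinitely many cubic fields of the form $\BQ(\FPdim(\C))$?
\end{question}

The cubic fields of conductors $7$, $9$ and $13$ come from quantum groups, see \cite{GS}.
Next, for fields of even degree generated by the dimension of a single object our argument
needs pseudo-unitarity. This leaves

\begin{question}
Is $\BQ(\FPdim(X))$ separated for every object $X$ of every fusion category?
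\end{question}

\section{Preliminaries}

\subsection{Dimensions}
We write $\O(\C)$ for the set of isomorphism classes of simple objects of a fusion category
$\C$, and we put $\Gamma=\Gal(\Qb/\BQ)$ where $\Qb\subset\BC$. The following lemma is due to
Gannon and Schopieray \cite[Section 2]{GS}; we recall the short proof.

\begin{lemma}\label{summand}
\emph{(i)} All objects of the fusion subcategory generated by an object $X$ have
Frobenius-Perron dimension in $\BQ(\FPdim(X))$.

\emph{(ii)} The field $\BQ(\FPdim(\C))$ contains $\FPdim(Y)^2$ for any $Y\in\O(\C)$, and it
contains $\FPdim(\B)$ for any fusion subcategory $\B\subset\C$.
\end{lemma}

\begin{proof}
For any object $Y$ and $g\in\Gamma$ we have $|g(\FPdim(Y))|\le \FPdim(Y)$, since $\FPdim(Y)$
is an eigenvalue of largest absolute value of an integer matrix. Hence if $g$ fixes the
Frobenius-Perron dimension of an object, it fixes that of each direct summand. For (i) apply
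this to the tensor powers of $X\oplus X^*$. For (ii) apply it to
$\bigoplus_{Y\in\O(\C)}Y\ot Y^*$.
\end{proof}

If $\C$ is spherical, its objects also have quantum dimensions $\dim(X)$, which are real
cyclotomic integers, see \cite[Corollary 2.10 and Theorem 8.51]{ENO}. Thus
$$K_{\C}:=\BQ(\dim(X)\;|\;X\in\C)$$
is a real abelian field. The global dimension of $\C$ is
$\dim(\C)=\sum_{X\in\O(\C)}\dim(X)^2$.

\subsection{$d$-numbers}\label{dnum}
These numbers were introduced in \cite{O1}. It is convenient to drop the integrality
requirement made there, which changes the notion only by rational factors. So we call
$x\in\Qb^\times$ a $d$-number if $g(x)/x$ is an algebraic unit for all $g\in\Gamma$. The
$d$-numbers of a number field $K$ form a group $D(K)$, which contains $\BQ^\times$ and the
units of $K$. Conjugates and roots of $d$-numbers are $d$-numbers.

Let $p$ be a prime. All extensions to $\Qb$ of the $p$-adic valuation of $\BQ$ take the same
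value on a $d$-number $x$; we denote it by $v_p(x)$. Clearly $v_p(g(x))=v_p(x)$ for
$g\in\Gamma$, and $v_p(x)\in\BZ$ if $x$ lies in a field unramified at $p$.

\subsection{Modular categories}\label{modular}
Let $\M$ be a modular category. For $X,Y\in\O(\M)$ let $s_{X,Y}$ be the trace of the double
braiding of $X$ and $Y$ divided by $\sqrt{\dim(\M)}$. We use the following standard facts, see
\cite[8.13--8.15]{EGNO} and \cite[Proposition 2.12]{ENO}. The matrix $(s_{X,Y})$ is symmetric
and unitary, and $s_{\be,X}=\dim(X)/\sqrt{\dim(\M)}$ is real and nonzero. The functions
$$\chi_Y(X)=s_{X,Y}/s_{\be,Y},\qquad Y\in\O(\M),$$
are precisely the distinct homomorphisms from the Grothendieck ring of $\M$ to $\BC$. Their
values are algebraic integers, and $\chi_\be=\dim$.

For $g\in\Gamma$ define $E_g\in\O(\M)$ by $g\circ\dim=\chi_{E_g}$. By unitarity
$g(\dim(\M))=1/s_{\be,E_g}^2$, so $g(s_{\be,\be})=\pm s_{\be,E_g}$. Multiplying by
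$g(\dim(X))$ we get $g(s_{\be,X})=\pm s_{X,E_g}$, that is
\begin{equation}\label{galois}
\frac{g(s_{\be,X})}{s_{\be,X}}=\pm\chi_X(E_g).
\end{equation}
This is a special case of the Galois symmetry of \cite{dBG, CG}. It shows that
$g(s_{\be,X})/s_{\be,X}$ is an algebraic integer for all $g$. Its inverse is conjugate to the
same ratio for $g^{-1}$, so it is a unit. Hence $\dim(X)=s_{\be,X}/s_{\be,\be}$ is a $d$-number
for each $X\in\O(\M)$; this is \cite[Theorem 1.8]{O1}.

\section{Signs of conjugates of dimensions}

\subsection{Quantum dimensions}
The dimension of a simple object of a spherical fusion category need not be a $d$-number.
However, passing to the Drinfeld center repairs this without changing the field.

\begin{theorem}\label{sign}
For any spherical fusion category $\C$ the field $K_\C$ is separated.
\end{theorem}

\begin{proof}
The Drinfeld center $\M=\Z(\C)$ is modular, see \cite{Mu}. The forgetful functor $F:\M\to\C$
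preserves dimensions, so $K_\M\subset K_\C$. Its right adjoint $I$ satisfies
$F(I(X))\simeq\bigoplus_{Y\in\O(\C)}Y\ot X\ot Y^*$, see \cite[Proposition 5.4]{ENO}. Hence
$\dim(I(X))=\dim(\C)\dim(X)$, and
$$\dim(X)=\frac{\dim(I(X))}{\dim(I(\be))}\in K_\M$$
for any $X\in\C$. Thus $K_\M=K_\C$.

Let $\sigma$ be a nontrivial automorphism of $K_\C$ and let $g\in\Gamma$ extend it. Then
$g\circ\dim\ne\dim$ on $\M$, so $E_g\ne\be$. The columns of $(s_{X,Y})$ labelled by $\be$ and
$E_g$ are orthogonal, which says that
\begin{equation}\label{orth}
\sum_{X\in\O(\M)}\dim(X)\,\sigma(\dim(X))=0.
\end{equation}
The terms of \eqref{orth} are real and the term with $X=\be$ equals $1$, so some term is
negative. By Section \ref{modular} the corresponding $x=\dim(X)$ lies in $D(K_\C)$, and it
satisfies \eqref{sep}.
\end{proof}

\begin{remark}
Signs of Galois conjugates have been used before in this subject, notably in the parity rule
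for modular invariants \cite{CG} and in the signature of a Witt class \cite{NRWZ}. Here they
are used to restrict the field itself.
\end{remark}

\subsection{Frobenius-Perron dimensions}
This proof cannot simply be repeated for $\FPdim$, because Section \ref{modular} gives the
$d$-number property only for quantum dimensions, cf. \cite[Remark 1.9]{O1}. Instead we compare
the fields. Recall that $\M_{ad}$ denotes the fusion subcategory generated by the objects
$X\ot X^*$, $X\in\O(\M)$.

\begin{proposition}\label{compare}
For any fusion category $\C$ there is a modular category $\M$ such that
$\BQ(\FPdim(\C))=K_{\M_{ad}}$.
\end{proposition}

\begin{proof}
Let $\tilde\C$ be the sphericalization of $\C$, see \cite[Remark 3.1 and Proposition 5.14]{ENO}.
It is a spherical fusion category with $\FPdim(\tilde\C)=2\FPdim(\C)$. The category
$\M=\Z(\tilde\C)$ is modular, and $\FPdim(\M)=4\FPdim(\C)^2$ by \cite[Proposition 8.12]{ENO}.
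The number $\FPdim(\C)$ is a sum of squares in a totally real field, so all its conjugates are
positive. Hence it generates the same field as $\FPdim(\M)$. By Galois theory it remains to show
that the following conditions on $g\in\Gamma$ are equivalent:

(a) $g$ fixes $\FPdim(\M)$;

(b) $E_g$ is invertible;

(c) $g$ fixes $\dim(X)$ for all $X\in\M_{ad}$.

Choose $P\in\O(\M)$ with $\chi_P=\FPdim$. By unitarity $\FPdim(\M)=1/s_{\be,P}^2$, so
\eqref{galois} with $X=P$ gives
$$\frac{\FPdim(\M)}{g(\FPdim(\M))}=\FPdim(E_g)^2.$$
Thus (a) is equivalent to (b).

The equivalence of (b) and (c) is a form of the description of the centralizer of $\M_{ad}$
in \cite{GN}; here is a direct argument. Assume (b). The double braiding with $E_g$ defines a
tensor automorphism of the identity functor of $\M$. It acts on a simple object $X$ by a scalar
$b(X)$, and $g(\dim(X))=\chi_{E_g}(X)=b(X)\dim(X)$. On $X\ot X^*$ it acts by $b(X)b(X^*)$, which
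equals $1$ since $\be\subset X\ot X^*$. So $b=1$ on $\M_{ad}$ and (c) holds.

Now assume (c). Then $g$ fixes $\dim(X)^2=\dim(X\ot X^*)$ for all $X\in\O(\M)$. Hence it fixes
$\FPdim(\M)=\dim(\M)/\dim(P)^2$, which is (a).
\end{proof}

\begin{corollary}\label{list}
A field $K$ is separated in each of the following cases:

\emph{(i)} $K=\BQ(\FPdim(\C))$ for a fusion category $\C$;

\emph{(ii)} $K=\BQ(\FPdim(X))$ for an object $X$ of a fusion category, and $[K:\BQ]$ is odd;

\emph{(iii)} $K=\BQ(\FPdim(X))$ for an object $X$ of a pseudo-unitary fusion category;

\emph{(iv)} $K=\BQ([M:N])$ for a $\mathrm{II}_1$ subfactor $N\subset M$ of finite index and finite
depth.
\end{corollary}

\begin{proof}
(i) Combine Proposition \ref{compare} and Theorem \ref{sign}.

(ii) Let $\B$ be the fusion subcategory generated by $X$ and let $K_0=\BQ(\FPdim(\B))$. By
Lemma \ref{summand} we have $K_0\subset K$, and for $Y\in\O(\B)$ the number $\FPdim(Y)\in K$ has
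its square in $K_0$. Since $[K:K_0]$ is odd, $\FPdim(Y)\in K_0$. Thus $K=K_0$ and (i) applies.

(iii) A pseudo-unitary category has a spherical structure with $\dim=\FPdim$, see
\cite[Proposition 8.23]{ENO}. With $\B$ as above, Lemma \ref{summand} (i) gives $K=K_\B$, and
Theorem \ref{sign} applies.

(iv) The $N$-bimodule $L^2(M)$ generates a unitary fusion category and has Frobenius-Perron
dimension $[M:N]$. So this is a special case of (iii).
\end{proof}

\section{Fields which do not occur}

\subsection{Odd degree}

\begin{lemma}\label{units}
Let $K\ne\BQ$ be a real abelian field of odd degree $n$ whose units of norm $1$ are all totally
positive. Then $K$ is not separated.
\end{lemma}

\begin{proof}
For $x\in D(K)$ the element $u=x^n/N_{K/\BQ}(x)$ is a unit of norm $1$. Hence for any $\sigma$ we
have $(x\sigma(x))^n=N_{K/\BQ}(x)^2\,u\,\sigma(u)>0$. Since $n$ is odd, $x\sigma(x)>0$.
\end{proof}

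\begin{theorem}\label{cubic}
There are infinitely many cyclic cubic fields which contain no irrational Frobenius-Perron
dimension of an object of a fusion category.
\end{theorem}

\begin{proof}
By \cite[Theorem A.1.2]{BVV} there are infinitely many cyclic cubic fields $K$ in which every unit
is totally positive or totally negative. A totally negative unit of $K$ has norm $-1$, so $K$ is not
separated by Lemma \ref{units}. Any irrational element generates $K$, and the result follows from
Corollary \ref{list} (ii).
\end{proof}

It is conjectured in \cite{BVV} that about $3\%$ of all cyclic cubic fields have the property used
in this proof.

\begin{example}\label{ex3}
Following \cite[Appendix A]{BVV}, consider $K=\BQ(\theta)$ where $\theta$ is a root of
$t^3-149t^2+4018t-1$. This polynomial is irreducible and has discriminant $314557^2$, so $K$ is a
cyclic cubic field. The coefficients alternate in sign, so $\theta$ is a totally positive unit.

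Suppose that $\theta=\eta^2$ with $\eta\in K$. Changing the sign of $\eta$ if needed, we can write
its minimal polynomial as $t^3-At^2+Bt-1$ with $A,B\in\BZ$. Then $A^2-2B=149$ and $B^2-2A=4018$,
whence
$$A^4-298A^2-8A+6129=0.$$
So $A$ divides $6129=3^3\cdot 227$. But $\pm1,\pm3,\pm9$ are not solutions, and the left hand side
is positive for $|A|\ge27$. Thus $\theta$ is not a square.

Let $U\simeq\BZ^2$ be the group of units of norm $1$. If the class of $u$ in $U/U^2$ is Galois
invariant, it equals the class of $u^3$, hence that of $N_{K/\BQ}(u)=1$. So the three nontrivial
classes are permuted transitively, and they are represented by the conjugates of $\theta$. Hence
$U$ consists of totally positive units, and $K$ is one of the fields of Theorem \ref{cubic}.
\end{example}

\subsection{Even degree}
In even degree it is not enough to control units, because of $d$-numbers such as $\sqrt2$. Our goal
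in this section is

\begin{theorem}\label{even}
Let $G$ be a finite abelian group with an element of order $4$. Then there are infinitely many real
abelian fields with Galois group $G$ which are not separated.
\end{theorem}

The fields will be quadratic twists of a single field. Let $L$ be a real abelian field and let
$\sigma\in\Gal(L/\BQ)$ have order $2$. With the pair $(L,\sigma)$ we associate the following data:
the fixed field $k$ of $\sigma$; an element $\alpha\in k$ with $L=k(\sqrt\alpha)$; the set $S$
consisting of $2$ and the primes ramified in $L$; and the group
$$\Delta=\{y\in D(k)\;|\;v_p(y)=0\mbox{ for all }p\notin S\}.$$
This group contains $-1$, and it is finitely generated since it consists of $S$-units. Any
$y\in D(k)$ can be written as
\begin{equation}\label{factor}
y=\delta\prod_{p\notin S}p^{v_p(y)},\qquad \delta\in\Delta.
\end{equation}
Given a prime of $k$ of degree one over $p\notin S$, we regard $k$ as a subfield of its completion
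$\BQ_p$; then $\Delta\subset\BZ_p^\times$.

\begin{lemma}\label{twist}
Assume that $k$ has a prime of degree one over $q\notin S$ such that

\emph{(a)} an element of $\Delta$ is a square in $\BZ_q^\times$ if and only if it is positive;

\emph{(b)} $-\alpha$ is a square in $\BZ_q^\times$.

Then $K=k(\sqrt{q\alpha})$ is a real abelian field which is not separated, and
$\Gal(K/\BQ)\simeq\Gal(L/\BQ)$. The only prime outside $S$ which ramifies in $K$ is $q$.
\end{lemma}

\begin{proof}
Since $q$ is unramified in $L$, the real field $L(\sqrt q)$ has Galois group
$\Gal(L/\BQ)\times\langle h\rangle$ where $h(\sqrt q)=-\sqrt q$. The field $K$ is the fixed field of
$\sigma h$, which gives the isomorphism of Galois groups. It is unramified outside $S\cup\{q\}$, and
it is ramified at $q$ by (b). The restriction of $\sigma$ to $K$ generates $\Gal(K/k)$.

Let $x\in D(K)$ and $y=x\sigma(x)\in D(k)$. For $p\notin S\cup\{q\}$ the integer $v_p(y)=2v_p(x)$ is
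even. So by \eqref{factor}
$$y=\delta q^er^2,\qquad \delta\in\Delta,\quad e\in\BZ,\quad r\in\BQ^\times.$$
Being a norm from $K$, the element $y$ is a norm from $\BQ_q(\sqrt{q\alpha})$, and this field equals
$\BQ_q(\sqrt{-q})$ by (b). The numbers $q$ and $r^2$ are such norms too, so $\delta=a^2+qb^2$ with
$a,b\in\BQ_q$. As $\delta$ is a unit, it is a square modulo $q$, hence a square in $\BZ_q^\times$.
By (a) we get $\delta>0$. Thus $x\sigma(x)>0$ for all $x\in D(K)$.
\end{proof}

We call the pair $(L,\sigma)$ {\em admissible} if no $x\in D(L)$ satisfies $\sigma(x)=-x$. Such an
$x$ would lie in $k^\times\sqrt\alpha$, so an equivalent condition is
\begin{equation}\label{adm}
\alpha\notin D(k)\cdot(k^\times)^2.
\end{equation}

\begin{lemma}\label{primes}
For an admissible pair there are infinitely many primes $q$ as in Lemma \ref{twist}.
\end{lemma}

\begin{proof}
Let $T=k(\sqrt\delta\;|\;\delta\in\Delta)\subset\BC$, a finite extension of $k$. Since
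$-1\in\Delta$, condition \eqref{adm} and Kummer theory show that $\sqrt{-\alpha}\notin T$. Hence
complex conjugation on $T$ extends to an element $\tau$ of the abelian group
$\Gal(T(\sqrt{-\alpha})/k)$ which fixes $\sqrt{-\alpha}$. For $\delta\in\Delta$ this element fixes
$\sqrt\delta$ exactly when $\delta>0$. By the Chebotarev density theorem, $\tau$ is the Frobenius
element of infinitely many primes of $k$ of degree one. Those which are prime to $S$ and to $\alpha$
satisfy (a) and (b).
\end{proof}

It remains to find admissible pairs. We start with cyclic groups.

\begin{lemma}\label{cyclic}
If $4$ divides $n$, there is an admissible pair $(L,\sigma)$ with $L$ cyclic of degree $n$.
\end{lemma}

\begin{proof}
We use a theorem of Scholz \cite{Sch}: if $p_1,p_2\equiv1\pmod4$ are primes with
$(\frac{p_1}{p_2})=1$, and the quartic residue symbols $(\frac{p_1}{p_2})_4$ and
$(\frac{p_2}{p_1})_4$ are different, then $\BQ(\sqrt{p_1p_2})$ has no unit of norm $-1$.

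Take a prime $p_1\equiv1\pmod{2n}$. The number $\sqrt[4]{p_1}$ lies in no cyclotomic field. So by the
Chebotarev theorem there is a prime $p_2\equiv1\pmod{2np_1}$ modulo which $p_1$ is not a fourth power.
These primes satisfy the assumptions of Scholz's theorem. Let $\psi_i$ be a Dirichlet character of
order $n$ modulo $p_i$; it is even. The character $\psi_1\psi_2$ defines a real cyclic field $L$ of
degree $n$ with quadratic subfield $\BQ(\sqrt{p_1p_2})$. Let $g$ generate $\Gal(L/\BQ)$ and let
$\sigma=g^{n/2}$. Since $4$ divides $n$, we have $\sqrt{p_1p_2}\in k$.

Suppose that $x\in D(L)$ and $\sigma(x)=-x$. Then $\eta=g(x)/x$ is a unit fixed by $\sigma$, and
$$N_{k/\BQ}(\eta)=\prod_{i=0}^{n/2-1}g^i(\eta)=\frac{\sigma(x)}{x}=-1.$$
The norm of $\eta$ to $\BQ(\sqrt{p_1p_2})$ is then a unit of norm $-1$, a contradiction.
\end{proof}

\begin{lemma}\label{enlarge}
Let $(L,\sigma)$ be admissible and let $m>1$ be odd or a power of $2$. Then there is an admissible
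pair whose Galois group is $\Gal(L/\BQ)\times\BZ/m\BZ$.
\end{lemma}

\begin{proof}
Let $p\notin S$ be a prime with $p\equiv1\pmod{2m}$ and let $F$ be the subfield of degree $m$ of
$\BQ(\zeta_p)$, where $\zeta_j=e^{2\pi i/j}$. It is real and totally ramified at $p$, so $LF$ has the
required Galois group. Extend $\sigma$ to $LF$ by letting it act trivially on $F$. If $m$ is odd and
$x\in D(LF)$ satisfies $\sigma(x)=-x$, then so does $N_{LF/L}(x)\in D(L)$. Hence in this case
$(LF,\sigma)$ is admissible for any $p$.

From now on $m$ is a power of $2$. Let $k'=k(\zeta_{2m})$ and let $T$ be obtained from $k'$ by
adjoining the $m$th roots of all elements of $\Delta$. We claim that
\begin{equation}\label{notin}
\sqrt\alpha\notin T.
\end{equation}
Otherwise Kummer theory over $k'$ gives $\alpha^{m/2}=\delta w^m$ with $\delta\in\Delta$ and
$w\in k'$. Put $a=\sqrt\alpha/w$, so that $a^m=\delta$. The numbers $a$ and $w$ lie in the abelian field
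$L(\zeta_{2m})$ and their $m$th powers lie in $k$. Any automorphism of this field over $k$ multiplies
them by roots of unity and commutes with complex conjugation. Hence $|a|^2$ and $|w|^2$ lie in $k$.
We have $\alpha=|a|^2|w|^2$, and $|a|^2\in D(k)$ since its $m$th power is $\delta^2$.

Since $w^m$ is real, $|w|/w$ is a $2m$th root of unity. So $|w|$ lies in the maximal real subfield
$k(2\cos(\pi/m))$ of $k'$, which is cyclic over $k$. If $|w|\notin k$, then $k(|w|)$ is the unique
quadratic subextension of this field. It is generated by $c=2\cos(\pi/2^t)$, where $t\ge2$ is minimal
with $c\notin k$. Here $c^2=2+2\cos(\pi/2^{t-1})\in k$, and $c$ is a $d$-number because it is a root of
unity times $1+\zeta_{2^t}$. Thus $|w|\in k^\times$ or $|w|\in c\,k^\times$. In both cases
$\alpha\in D(k)\cdot(k^\times)^2$, contrary to \eqref{adm}. This proves \eqref{notin}.

By \eqref{notin} and the Chebotarev theorem, $k$ has a prime of degree one, prime to $S$ and to
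$\alpha$, which splits completely in $T$ and does not split in $L$. Let $p$ be the rational prime
below it. Then $p\equiv1\pmod{2m}$, all elements of $\Delta$ are $m$th powers in $\BZ_p^\times$, and
$\alpha\in\BZ_p^\times$ is not a square. We show that $(LF,\sigma)$ is admissible for this $p$.

Suppose that $x=z\sqrt\alpha$ is a $d$-number, with $z\in kF$. Then
$$y=N_{LF/L}(x)=\alpha^{m/2}N_{kF/k}(z)\in D(k).$$
For primes $\ell\notin S\cup\{p\}$ the integer $v_\ell(y)=m\,v_\ell(x)$ is divisible by $m$. So by
\eqref{factor} the element $y$ lies in the subgroup $W=p^\BZ\cdot(\BZ_p^\times)^m$ of $\BQ_p^\times$.
The element $N_{kF/k}(z)$ is a norm from the totally ramified extension $F\ot\BQ_p$ of $\BQ_p$. All
such norms lie in $W$: indeed $p$ is the norm of the uniformizer $N_{\BQ(\zeta_p)/F}(1-\zeta_p)$, and
the norm of a unit is an $m$th power modulo $p$, hence in $\BZ_p^\times$. It follows that
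$\alpha^{m/2}=u^m$ with $u\in\BZ_p^\times$. So $\alpha/u^2$ is an $(m/2)$th root of unity, and this is
a square in $\BZ_p^\times$ because $p\equiv1\pmod m$. Thus $\alpha$ is a square, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{even}]
Write $G$ as a product of cyclic groups of prime power order. One of the factors has order divisible
by $4$. Apply Lemma \ref{cyclic} to this factor and add the others one at a time by Lemma
\ref{enlarge}. We get an admissible pair with Galois group $G$. Lemmas \ref{primes} and \ref{twist}
give fields with group $G$ which are not separated, one for each of infinitely many primes $q$. They
are distinct since they have different sets of ramified primes.
\end{proof}

\begin{example}\label{ex4}
Let $k=\BQ(\sqrt{34})$ and $\alpha=34+5\sqrt{34}$. This element is totally positive of norm
$34\cdot3^2$, so $L=k(\sqrt\alpha)$ is a real cyclic quartic field. We have
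$\alpha=\sqrt{34}(5+\sqrt{34})$, and $5+\sqrt{34}$ generates the square of a prime ideal over $3$.
Hence $S=\{2,17\}$.

The units of $k$ are $\pm\epsilon^j$ with $\epsilon=35+6\sqrt{34}$. Dividing an element of $D(k)$ by its
conjugate gives a homomorphism to the units with kernel $\BQ^\times$. It sends $\sqrt{34}$ to $-1$ and
$6+\sqrt{34}$ to $\epsilon$. Hence $\Delta$ is generated by $-1$ and the positive numbers
$2,\ 17,\ \sqrt{34},\ 6+\sqrt{34}$. Take $q=127$ and the prime of $k$ at which $\sqrt{34}\equiv62$.
Modulo this prime $-1$ is not a square, while
$$2\equiv16^2,\quad 17\equiv12^2,\quad \sqrt{34}\equiv58^2,\quad 6+\sqrt{34}\equiv24^2,\quad
-\alpha\equiv52^2.$$
By Lemma \ref{twist} the field $k(\sqrt{127\alpha})$ is not separated. So it is generated neither by the
Frobenius-Perron dimension of a fusion category nor by the index of a finite depth subfactor.
\end{example}

\section{Fields which occur}

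\subsection{}
First we complete the proof of Theorem \ref{main2}. The existence part is a direct consequence of the
work of Radchenko and Wheeler.

\begin{corollary}\label{dich}
Let $G$ be a finite abelian $2$-group. Every real abelian field with Galois group $G$ is of the form
$\BQ(\FPdim(\C))$ if and only if $G$ has exponent at most $2$.
\end{corollary}

\begin{proof}
The condition is necessary by Theorem \ref{even} and Corollary \ref{list} (i).

By \cite[Theorem 12 and its corollary]{RW}, for each $n\ge1$ there is a fusion category $\C_n$ whose
simple objects are the elements of $\BZ/n\BZ$ and one more object $\rho$, with
$\rho\ot\rho\simeq n\rho\oplus\bigoplus_{a\in\BZ/n\BZ}a$. Given a real quadratic field, choose in it a
unit $\epsilon>1$ of norm $1$ and put $n=\epsilon+\epsilon^{-1}-2$. Then $\FPdim(\rho)=\epsilon-1$, and
$\FPdim(\C_n)=n(\epsilon+1)$ generates the field. A real abelian field $K$ with group of exponent at most
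$2$ is a compositum of real quadratic fields. Let $\C$ be the Deligne product of the corresponding
categories. Then $\FPdim(\C)\in K$, and it generates $K$ by Lemma \ref{summand} (ii).
\end{proof}

Finally we show that $\FPdim(\C)$ cannot be replaced by $\dim(\C)$ in Theorem \ref{first}.

\begin{theorem}\label{global}
Any real abelian field $K$ equals $\BQ(\dim(\M))$ for some modular category $\M$.
\end{theorem}

\begin{proof}
The set $\Sigma$ of global dimensions of modular categories contains $1$ and is closed under products.
It is stable under $\Gamma$, since a category can be twisted by a field automorphism, see e.g.
\cite[Section 2.1]{O2}. For $m\ge3$ it contains $2m/|1-\zeta_m|^2$, the dimension of the category
associated with $\mathfrak{sl}_2$ at level $m-2$.

Let $\psi$ be a nontrivial character of $\Gal(K/\BQ)$, viewed as an even primitive Dirichlet character
of conductor $m$. Let $H\subset(\BZ/m\BZ)^\times$ be its kernel. The totally positive number
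$$d_\psi=\prod_{h\in H}\frac{2m}{|1-\zeta_m^h|^2}$$
lies in $\Sigma\cap K$. Let $g_a$ be the automorphism $\zeta_m\mapsto\zeta_m^a$. Summing over
$a\in(\BZ/m\BZ)^\times$ we have
$$\sum_a\psi(a)\log g_a(d_\psi)=-2|H|\sum_a\psi(a)\log|1-\zeta_m^a|\ne0,$$
since the last sum is a nonzero multiple of $L(1,\bar\psi)\ne0$, see \cite[Theorem 4.9]{Wa}. If $g_b$ fixes
$d_\psi$, the substitution $a\mapsto ab$ multiplies the left hand side by $\psi(b)$, so $\psi(b)=1$.

Hence each nontrivial $\sigma\in\Gal(K/\BQ)$ moves some $d_\psi$. So the linear form
$\sum_\psi e_\psi\log(\sigma(d_\psi)/d_\psi)$ in the variables $e_\psi$ is nonzero. Choose positive integers
$e_\psi$ at which none of these finitely many forms vanishes. Then $\prod_\psi d_\psi^{e_\psi}\in\Sigma$
generates $K$.
\end{proof}

\end{document}
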